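\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\one{\mathbf{1}}
\def\B{\mathbf{B}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\newcommand{\floor}[1]{\lfloor {#1} \rfloor}
\newcommand{\ceil}[1]{\lceil {#1} \rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Fluctuation Bound\\ for Internal DLA in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In dimension $d\ge3$, the internal DLA cluster of $t$ particles is known to differ from a ball by $O(\sqrt{\log t})$ in radius. We give a short, self-contained proof, based on the supermartingale obtained by multiplying a weight over the occupied sites.
\end{abstract}

Internal diffusion limited aggregation (internal DLA) grows a random {\bf cluster} $A(n)\subset\Z^d$ one site at a time, starting from $A(0)=\emptyset$. The $n$th particle performs an independent simple random walk from the origin and settles at the first site it visits outside $A(n-1)$. Adding this site gives $A(n)$. For real $t\ge0$ put $A(t)=A(\floor t)$. We write $\B(x,r)=\{x'\in\Z^d:|x'-x|<r\}$ and $\B_r=\B(0,r)$, and $\omega_d$ stands for the volume of the Euclidean unit ball. This note gives a new proof of the following theorem of Jerison, Levine and Sheffield \cite{JLS2}; see also Asselah and Gaudilli\`ere \cite{AG2}.

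\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\gamma\ge0$. There is a finite constant $a=a(\gamma,d)$ such that, once $r$ is large enough,
\[
\PP\left\{\B_{r-a\sqrt{\log r}}\subset A(\omega_dr^d)\subset\B_{r+a\sqrt{\log r}}\right\}\ge1-r^{-\gamma}.
\]
\end{theorem}

By the Borel--Cantelli lemma, the error in the radius is therefore almost surely $O(\sqrt{\log r})$.

The proof in \cite{JLS2} studies the martingale $\sum_{x\in A(n)}(h(x)-h(0))$ for a discrete harmonic function $h$. Its quadratic variation is estimated from the shape of the cluster, which is the unknown, so the inner and outer bounds are improved alternately. We work instead with the product
\[
\prod_{x\in A(n)}e^{-\theta h(0)}\bigl(1+\theta h(x)\bigr).
\]
When $|\theta h|\le1/2$ this is a positive supermartingale, and its logarithm is at least
\[
\theta\sum_{x\in A(n)}(h(x)-h(0))-\theta^2\sum_{x\in A(n)}h(x)^2 .
\]
No site is occupied twice, so the last sum is at most $\sum_{x\in\Z^d}h(x)^2$ \emph{whatever the shape of the cluster}. The inner bound follows in one step. The outer bound follows in one more, once thin tentacles are excluded. We exclude them with a second product, whose weight takes only three values.

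All of this takes place in the original process. There is no Brownian motion on the grid, iteration between early and late points, or divisible sandpile, as in \cite{JLS2}. There are no exploration waves, covering lemma, or coupling with a flashing process, as in \cite{AG2}. Apart from elementary facts about random walk, the only result we quote is the classical expansion \eqref{eq:green} of the lattice Green function.

In Section~\ref{sec:main} we state two main lemmas and deduce Theorem~\ref{thm:main} by a union bound. Section~\ref{sec:green} proves three estimates for a single random walk. Section~\ref{sec:lemmas} introduces the product and proves the main lemmas.

\subsection*{Earlier work and the sources of the argument}

Lawler, Bramson and Griffeath \cite{LBG} showed in 1992 that the limit shape is a ball. They already used the Green function of a ball for the inner bound, and the loss of particles from shell to shell for the outer bound. Lawler \cite{Lawler} bounded the error by $r^{1/3}$ times a power of $\log r$. In 2010, Asselah and Gaudilli\`ere \cite{AG1,AG2} and Jerison, Levine and Sheffield \cite{JLS1,JLS2} reached $\log r$ for $d=2$ and $\sqrt{\log r}$ for $d\ge3$. The latter order is sharp \cite{AG3}.

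Our argument borrows from both of those proofs. The sum $M$ of Section~\ref{sec:lemmas}, and the way its terms are counted in the outer bound, come from \cite{JLS1,JLS2}. The statement of Lemma~\ref{lem:tentacle} is Lemma~A of \cite{JLS1}. From \cite{AG2} we take the plan of proving the inner bound first and then examining an outermost point. The closest precedent for our product is in \cite{AG1} and \cite[Section~2.3]{AG2}, where the Laplace transform of a particle count is bounded by a ratio of two Bernoulli transforms, with a sum of squared hitting probabilities as the error. Lemma~\ref{lem:deviation} can be viewed as a martingale form of that idea. The estimate of Lemma~\ref{lem:inner} is derived from that method in \cite{AG3}. Lemma~\ref{lem:escape} is a version of \cite[Lemma~1.6]{AG2}, which is proved there by flashing and used to reprove Lemma~A.

The function $F$ in Lemma~\ref{lem:mean} and its bounds come from Levine and Peres \cite{LP}, who also use a gambler's ruin computation like the one in Lemma~\ref{lem:G}(a). Controlling a martingale by its actual squared increments is standard in the theory of self-normalized martingales; see \cite{BT}, which treats internal DLA on $\Z$. On cylinders, an inner bound is obtained from Freedman's martingale inequality in \cite{BSY}.

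\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $d\ge3$. The letters $c$ and $C$ stand for small and large positive constants that depend only on $d$ and may differ at each occurrence. The constants $b,\beta,\eps$ and $c_i,C_i,K_i$ also depend only on $d$, but keep their values. Given $r\ge1$, write
\[
n=\floor{\omega_dr^d},\qquad A=A(n).
\]
Call $z$ {\bf outermost} if $z\in A$ and $|x|\le|z|$ for all $x\in A$.

\begin{lemma}\label{lem:inner}
{\em (No deep holes)} If $\ell\ge C$ and $|y|\le r-\ell$, then
\[
\PP\{y\notin A\}\le e^{-c\ell^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:outer}
{\em (Distant points imply deep holes)} There is a constant $\eps\in(0,1)$ such that if $m\ge C$ and $|z|\ge r+m$, then
\[
\PP\{z\text{ is outermost and }\B_{r-\eps m}\subset A\}\le2e^{-cm^2}.
\]
\end{lemma}

To deduce the theorem, suppose that $\B_{r-m}\subset A\subset\B_{r+m}$ fails. Then either some $y\in\B_{r-\eps m}$ is unoccupied, or the event of Lemma~\ref{lem:outer} occurs for some $z$ with $|z|\ge r+m$. There are at most $Cr^d$ choices of $y$. Each point of $A$ is joined to the origin by a path in $A$, so $A\subset\B_n$, which leaves at most $Cr^{d^2}$ choices of $z$. Taking $\ell=\eps m$ in Lemma~\ref{lem:inner} and summing, we get for all $r\ge1$ and $m\ge C$
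\[
\PP\{\B_{r-m}\subset A\subset\B_{r+m}\}\ge1-Cr^{d^2}e^{-c_0m^2}.
\]
Put $m=a\sqrt{\log r}$ with $c_0a^2=\gamma+d^2+1$. The error term is then $Cr^{-\gamma-1}$, and Theorem~\ref{thm:main} follows.

\section{Green function estimates}\label{sec:green}

Let $(S_t)_{t\ge0}$ be simple random walk, with law $\PP_x$ when started at $x$, and let $\tau(V)=\min\{t\ge0:S_t\notin V\}$. Write $\Delta f(x)=\frac1{2d}\sum_{x'\sim x}f(x')-f(x)$, so that $\Delta|x|^2=1$. For finite $V\subset\Z^d$ and any $f$, optional stopping gives
\begin{equation}\label{eq:stop}
\EE_xf(S_{\tau(V)})=f(x)+\EE_x\sum_{t<\tau(V)}\Delta f(S_t).
\end{equation}
In particular, $\EE_x|S_{\tau(V)}-x|^2=\EE_x\tau(V)$.

The Green function $g(x)=\sum_t\PP_0\{S_t=x\}$ satisfies $\Delta g=-\delta_0$ and $0<g\le g(0)$. By \cite{Uch} or \cite[Theorem~4.3.1]{LL},
\begin{equation}\label{eq:green}
g(x)=\frac{2}{(d-2)\omega_d}|x|^{2-d}+O(|x|^{-d}),\qquad x\ne0.
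\end{equation}
Consequently
\begin{equation}\label{eq:rough}
c(1+|x|)^{2-d}\le g(x)\le C(1+|x|)^{2-d},\qquad x\in\Z^d.
\end{equation}

Given $y\in\Z^d$ and a real number $k\ge1$, set $R=|y|+k$ and
\[
G(x)=G_{y,k}(x)=\EE_y\,\#\{t<\tau(\B_R):S_t=x\}.
\]
By reversibility, $G(x)=\EE_x\,\#\{t<\tau(\B_R):S_t=y\}$ as well. Thus $0\le G\le g(0)$, the function $G$ vanishes off $\B_R$, and
\begin{equation}\label{eq:sign}
\Delta G=-\delta_y\ \text{ on }\B_R,\qquad\Delta G\ge0\ \text{ off }\B_R.
\end{equation}

\begin{lemma}\label{lem:G}
There is a constant $K_0\ge1$ such that the following hold.
\begin{itemize}
\item[\em (a)] $G(x)\le Ck(1+|x-y|)^{1-d}$ for all $x$.
\item[\em (b)] $\sum_xG(x)^2\le Ck^2$.
\item[\em (c)] If $m\ge1$ and $k=K_0m$, then $G\ge cm^{2-d}$ on $\B(y,m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $L=|x-y|/2$. Since $G\le g(0)$, we may assume $L\ge1$. Start the walk at $y$ and stop it at $\sigma=\tau(\B_R\cap\B(y,L))$. Choose a unit vector $\nu$ with $y=|y|\nu$, and put $\xi=(S_\sigma-y)\cdot\nu$. By \eqref{eq:stop}, $\EE_y\xi=0$ and $\EE_y\xi^2=\EE_y\sigma/d$. Also $-2L\le\xi\le2k$, so expanding $\EE_y[(2k-\xi)(2L+\xi)]\ge0$ gives $\EE_y\xi^2\le4kL$. Hence
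\[
\PP_y\{|S_\sigma-y|\ge L\}\le\frac{\EE_y\sigma}{L^2}\le\frac{4dk}{L}.
\]
The walk can visit $x$ before leaving $\B_R$ only on this event, and not before time $\sigma$. Since $|S_\sigma-x|\ge L-1$, the expected number of visits from then on is at most $CL^{2-d}$, by \eqref{eq:rough}. This proves (a). Part (b) follows because $2(d-1)>d$.

For (c), apply \eqref{eq:stop} to $g(\cdot-y)$. Points outside $\B_R$ are at distance at least $k$ from $y$, so for $x\in\B(y,m)$,
\[
G(x)=g(x-y)-\EE_x\,g(S_{\tau(\B_R)}-y)\ge c(2m)^{2-d}-C(K_0m)^{2-d}.
\]
Now take $K_0$ large.
\end{proof}

The next lemma is where the Euclidean ball is singled out.

\begin{lemma}\label{lem:mean}
{\em (Mean value inequalities)} There is a constant $b$ such that
\begin{itemize}
\item[\em (a)] $\displaystyle\sum_{x\in\Z^d}G(x)\le\omega_dR^d\,G(0)-k^2+2b$.
\item[\em (b)] $\displaystyle\sum_{x\in\B_{\rho+b}}G(x)\ge\omega_d\rho^d\,G(0)$ whenever $0<\rho\le|y|-b$.
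\end{itemize}
\end{lemma}

\begin{proof}
For $\rho>0$ let
\[
F(x)=|x|^2+\omega_d\rho^dg(x)-\tfrac{d}{d-2}\rho^2,\qquad\text{so that}\quad\Delta F=1-\omega_d\rho^d\delta_0.
\]
We claim that for some $b\ge2$ independent of $\rho$,
\begin{equation}\label{eq:F}
F(x)\ge(|x|-\rho)^2-b\ \text{ for all }x,\qquad F(x)\le b\ \text{ if }\bigl||x|-\rho\bigr|\le1.
\end{equation}
By \eqref{eq:rough} we can fix $\eta=\eta(d)\in(0,1/2)$ so that $F(x)\ge\rho^2$ whenever $1+|x|\le2\eta\rho$. If $\rho\le1/\eta$, then $F(x)=|x|^2+O(1)$ and \eqref{eq:F} is clear. If $\rho>1/\eta$, the choice of $\eta$ takes care of $|x|\le\eta\rho$. For $|x|>\eta\rho$, the expansion \eqref{eq:green} gives $F(x)=\Phi(|x|)+O(1)$, where
\[
\Phi(s)=s^2+\tfrac{2}{d-2}\rho^ds^{2-d}-\tfrac{d}{d-2}\rho^2.
\]
Here $\Phi(\rho)=\Phi'(\rho)=0$, and $\Phi''(s)=2+2(d-1)(\rho/s)^d$ lies in $[2,C]$ for $s>\eta\rho$. Taylor's theorem now gives \eqref{eq:F}.

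For (a), take $\rho=R$. By \eqref{eq:stop} and \eqref{eq:F},
\[
\sum_xG(x)-\omega_dR^dG(0)=\EE_yF(S_{\tau(\B_R)})-F(y)\le b-(k^2-b).
\]

For (b), let $W=\B_\rho\cup\{F<b\}$ and $f=(F-b)\one_W$. By \eqref{eq:F} we have $W\subset\B_{\rho+b}$, so $G$ is harmonic on $W$. Since $f\le F-b$ everywhere, with equality on $W$, we have $\Delta f\le\Delta F$ on $W$. If $x\notin W$, then $f(x)=0$, and each neighbor $x'$ has $|x'|\ge\rho-1$, so $f(x')\le0$ by \eqref{eq:F} and the definition of $W$. Thus $\Delta f\le0$ off $W$. Summing by parts and using $G\ge0$,
\[
0=\sum_xf(x)\Delta G(x)=\sum_xG(x)\Delta f(x)\le\sum_{x\in W}G(x)-\omega_d\rho^dG(0).\qedhere
\]
\end{proof}

Our last estimate says that a walk is unlikely to travel far inside a small set.

\begin{lemma}\label{lem:escape}
There is a constant $K_1\ge8$ with the following property. Let $1\le j\le v$ be integers and $L=K_1j^{1-1/d}v^{1/d}$. If $\#V\le2v$, then for every $x$,
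\[
\PP_x\{|S_{\tau(V)}-x|\ge L\}\le16^{-j}.
\]
\end{lemma}

\begin{proof}
For any finite set $W$ and any starting point $u$,
\begin{equation}\label{eq:small}
\EE_u|S_{\tau(W)}-u|^2=\EE_u\tau(W)\le\sum_{u'\in W}g(u'-u)\le C(\#W)^{2/d}.
\end{equation}
The last step follows from \eqref{eq:rough} on splitting the sum at $|u'-u|=(\#W)^{1/d}$.

Cut $\B(x,L)$ into $2j$ concentric shells of width $w=L/(2j)=\frac12K_1(v/j)^{1/d}\ge4$. We can select $j$ of them that contain at most $2v/j$ points of $V$ each. For a selected shell $\Sigma$, consider the piece of the walk that begins when $|S_t-x|$ first reaches or exceeds the middle radius of $\Sigma$, and ends as soon as the walk is outside $V\cap\Sigma$. Each piece ends before the next begins. Call a piece long if its endpoints are at least $w/4$ apart. By \eqref{eq:small}, given the walk up to the start of a piece, that piece is long with probability at most
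\[
C(2v/j)^{2/d}/w^2\le C/K_1^2,
\]
which is at most $1/16$ if $K_1$ is large.

If $|S_{\tau(V)}-x|\ge L$, then the walk stays in $V$ until it leaves $\B(x,L)$, so each piece ends outside its shell. Its endpoints are then at least $w/2-1\ge w/4$ apart. So all $j$ pieces are long, which has probability at most $16^{-j}$.
\end{proof}

\section{Proofs of the main lemmas}\label{sec:lemmas}

Both of our probability estimates for the cluster come from the following observation.

\begin{lemma}\label{lem:product}
{\em (Product inequality)} Let $\V$ be a family of finite subsets of $\Z^d$ that is closed under taking subsets. Suppose that $\phi:\Z^d\to[0,\infty)$ satisfies $\EE_0\,\phi(S_{\tau(V)})\le1$ for all $V\in\V$. Then for $q>0$,
\[
\PP\Bigl\{A\in\V\text{ and }\prod_{x\in A}\phi(x)\ge q\Bigr\}\le\frac1q.
\]
\end{lemma}

\begin{proof}
Let $Z_i=\one_{\{A(i)\in\V\}}\prod_{x\in A(i)}\phi(x)$. If $A(i)\notin\V$, then $Z_{i+1}=Z_i=0$. Given $A(i)=V\in\V$, the conditional mean of $Z_{i+1}$ is at most $Z_i\,\EE_0\phi(S_{\tau(V)})\le Z_i$. Hence $\EE Z_n\le Z_0\le1$, and Markov's inequality applies.
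\end{proof}

We first use this to control the sum
\[
M=M_{y,k}=\sum_{x\in A}\bigl(G(x)-G(0)\bigr),\qquad G=G_{y,k}.
\]

\begin{lemma}\label{lem:deviation}
For $y\in\Z^d$, $k\ge1$ and $0<\lambda\le1$,
\begin{itemize}
\item[\em (a)] $\PP\{y\notin A\text{ and }M\le-\lambda k^2\}\le e^{-c\lambda^2k^2}$.
\item[\em (b)] $\PP\{A\subset\B_{|y|+k}\text{ and }M\ge\lambda k^2\}\le e^{-c\lambda^2k^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) let $h=-G$ and $U=\Z^d\setminus\{y\}$. For (b) let $h=G$ and $U=\B_{|y|+k}$. In both cases $\Delta h\le0$ on $U$, by \eqref{eq:sign}. Using Lemma~\ref{lem:G}(b), choose $C_1\ge g(0)$ with $\sum_xh(x)^2\le C_1k^2$. Put $\theta=\lambda/(2C_1)$, so that $|\theta h|\le1/2$, and let
\[
\phi(x)=e^{-\theta h(0)}(1+\theta h(x)).
\]
Then $\Delta\phi\le0$ on $U$ and $\phi(0)\le1$. By \eqref{eq:stop}, Lemma~\ref{lem:product} applies with $\V$ the family of finite subsets of $U$. On the event in question we have $A\in\V$ and, since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
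\[
\log\prod_{x\in A}\phi(x)\ge\theta\sum_{x\in A}(h(x)-h(0))-\theta^2\sum_{x\in\Z^d}h(x)^2\ge\theta\lambda k^2-\theta^2C_1k^2=\frac{\lambda^2k^2}{4C_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
Take $k=r-|y|\ge\ell$, so that $R=r$. Since $n\ge\omega_dr^d-1$, Lemma~\ref{lem:mean}(a) shows that, whatever $A$ is,
\[
M\le\sum_{x\in\Z^d}G(x)-nG(0)\le-k^2+2b+g(0)\le-k^2/2
\]
when $\ell$ is large enough. Apply Lemma~\ref{lem:deviation}(a) with $\lambda=1/2$.
\end{proof}

For the outer bound we need to know that an occupied site has many occupied sites nearby. This is the second use of the product inequality.

\begin{lemma}\label{lem:tentacle}
{\em (No thin tentacles)} There is a constant $\beta>0$ such that if $|z|\ge m\ge C$, then
\[
\PP\{z\in A\text{ and }\#(A\cap\B(z,m))\le\beta m^d\}\le e^{-cm^2}.
\]
\end{lemma}

\begin{proof}
Write $N(s)=\#(A\cap\B(z,s))$. We first show that $N$ is likely to double over a short distance. Let $j,v,L$ be as in Lemma~\ref{lem:escape}, let $s>0$, and suppose that $s':=s+2L+1\le|z|$. We claim that
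\begin{equation}\label{eq:double}
\PP\{N(s)\ge v\text{ and }N(s')\le2v\}\le4^{-jv}.
\end{equation}
Let $\V$ consist of the finite sets with at most $2v$ points in $\B(z,s')$, and let
\[
\phi=\begin{cases}16^j/2&\text{on }\B(z,s),\\ 1/2&\text{on }\B(z,s')\setminus\B(z,s),\\ 1&\text{elsewhere.}\end{cases}
\]
Fix $V\in\V$, and let $T$ be the first time the walk from the origin enters $\B(z,s+L+1)$. If $\tau(V)<T$, then $\phi(S_{\tau(V)})\le1$. If $T\le\tau(V)$, condition on the walk up to time $T$. Since $s+L\le|S_T-z|<s+L+1$, the ball $\B(S_T,L)$ lies in the shell where $\phi=1/2$. By Lemma~\ref{lem:escape}, applied to $V\cap\B(z,s')$, the point $S_{\tau(V)}$ lies in this ball except with probability $16^{-j}$. So the conditional mean of $\phi(S_{\tau(V)})$ is at most $\frac12+16^{-j}\cdot\frac{16^j}2=1$, and Lemma~\ref{lem:product} applies. On the event in \eqref{eq:double}, $A$ belongs to $\V$ and has at least $v$ points in $\B(z,s)$ and at most $v$ in the shell. Hence $\prod_{x\in A}\phi(x)\ge(16^j/4)^v\ge4^{jv}$, which proves \eqref{eq:double}.

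Now let $\mu$ be a positive integer. We double from $\mu$ points to more than $\mu^d$. Put
\[
v_i=2^i\mu,\qquad j_i=\ceil{\mu^2/v_i}\le v_i,\qquad L_i=K_1j_i^{1-1/d}v_i^{1/d},
\]
and define radii by $s_0=\mu$ and $s_{i+1}=s_i+2L_i+1$. Let $I$ be the largest index with $v_I\le\mu^d$. For $0\le i\le I$,
\[
L_i\le K_1\bigl(1+(\mu^2/v_i)^{1-1/d}\bigr)v_i^{1/d}\le K_1\mu\bigl(2^{-(I-i)/d}+2^{-i(1-2/d)}\bigr).
\]
Because $d\ge3$, both geometric series have bounded sums, so $s_{I+1}\le K_2\mu$ for a constant $K_2\ge1$. Given $m\ge K_2$, choose $\mu=\floor{m/K_2}$ and $\beta=(2K_2)^{-d}$. Then $s_{I+1}\le m\le|z|$ and $\beta m^d\le\mu^d<v_{I+1}$.

If $z\in A$, a self-avoiding path in $A$ joins $z$ to the origin, and its first $\mu$ sites show that $N(s_0)\ge v_0$. If also $N(m)\le\beta m^d$, then $N(s_{I+1})<v_{I+1}$. So for some $i\le I$ we have $N(s_i)\ge v_i$ and $N(s_{i+1})<2v_i$. By \eqref{eq:double} and the inequality $2j_iv_i\ge\mu^2+v_i$, this has probability at most
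\[
\sum_{i=0}^I4^{-j_iv_i}\le2^{-\mu^2}\sum_{i=0}^I2^{-v_i}\le2^{-\mu^2}\le e^{-cm^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
Let $Q$ be the event that $z$ is outermost, $\B_{r-\eps m}\subset A$, and $A$ has more than $\beta m^d$ points in $\B(z,m)$. By Lemma~\ref{lem:tentacle}, it suffices to show that $\PP(Q)\le e^{-cm^2}$ for a suitable $\eps$.

Take $y=z$ and $k=K_0m$. By Lemma~\ref{lem:G}(a), $G(0)\le Cm/r^{d-1}$. Let $\rho=\max(r-\eps m-b,0)$. Lemma~\ref{lem:mean}(b), or just $G\ge0$ if $\rho=0$, gives
\[
\sum_{x\in\B_{r-\eps m}}G(x)-nG(0)\ge-\omega_d(r^d-\rho^d)G(0)\ge-C_2m(\eps m+b).
\]
On $Q$, Lemma~\ref{lem:G}(c) gives
\[
\sum_{x\in A\cap\B(z,m)}G(x)\ge\beta m^d\cdot cm^{2-d}\ge c_2m^2.
\]
Here $c_2\le1\le C_2$ do not depend on $\eps$. Set $\eps=c_2/(4C_2)$ and suppose that $m\ge b/\eps$. The balls $\B_{r-\eps m}$ and $\B(z,m)$ are disjoint and $G\ge0$, so on $Q$,
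\[
M\ge c_2m^2-2C_2\eps m^2=\lambda k^2,\qquad\text{where }\lambda=\frac{c_2}{2K_0^2}.
\]
On $Q$ we also have $A\subset\B_{|z|+k}$, because $z$ is outermost. Lemma~\ref{lem:deviation}(b) now gives $\PP(Q)\le e^{-cm^2}$.
\end{proof}

\end{document}
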